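\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[top=23truemm,bottom=25truemm,left=20truemm,right=20truemm]{geometry}
\usepackage{bookmark}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\RR}{\mathcal{R}_\varpi}
\newcommand{\UU}{\mathcal{U}_{\varpi^2}}
\newcommand{\nop}{n^{\mathrm{op}}}
\newcommand{\Nop}{N^{\mathrm{op}}}
\newcommand{\Pop}{P^{\mathrm{op}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
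\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\St}{\mathit{St}}
\newcommand{\KUold}{\mathrm{KUold}}
\newcommand{\KUnew}{\mathrm{KUnew}}

\title{Kohnen--Ueda local newforms via Whittaker functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ishimoto's theorem on Kohnen--Ueda local newforms for the metaplectic group of rank 1 over a $p$-adic field with $p$ odd.
The theorem is reduced to the non-vanishing of Whittaker functionals at the conductor, which we prove for all irreducible genuine representations at once.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{Background \& Main results}
The newforms of Atkin--Lehner \cite{al} have a local counterpart for $\GL_2$, due to Casselman \cite{cas}.
Local theories were later developed for $\SL_2$ by Lansky--Raghuram \cite{lr}, and for its double cover by Roberts--Schmidt \cite{rs} and Ishimoto \cite{ish1}.
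The classical theory in half-integral weight is due to Kohnen \cite{koh} and Ueda \cite{ued}.
Their oldforms involve the operator $U(p^2)$ and the twist by the Legendre symbol, which do not enter the definition of Roberts--Schmidt.

Recently, Ishimoto \cite{ish2} introduced local versions $\UU$ and $\RR$ of these two operators.
Let $F$ be a $p$-adic field with $p$ odd, $\pi$ an irreducible genuine representation of $\widetilde{\SL_2}(F)$, and $\pi^{K_m}_\eta$ its space of vectors of level $m$ and character $\eta$.
The least $m$ for which this space is nonzero is the conductor $c_\eta(\pi)$.
He defined a quotient $\pi^{K_m,\KUnew}_\eta$ of $\pi^{K_m}_\eta$ and determined it in \cite[Theorem 1.2, Theorems 3.10 and 3.11]{ish2}.
The purpose of this paper is to give a simpler proof of his theorem, which we obtain in the following form.

\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intro}
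Let $\psi$ be an additive character of $F$ of conductor $0$, and suppose that $\eta(-1)$ is the central sign of $\pi$.
Let $r\in\{0,1,2\}$ be the number of square classes of units $a$ for which $\pi$ is $\psi_a$-generic.
\begin{enumerate}[(1)]
\item If $r=0$, then $\pi^{K_m,\KUnew}_\eta=0$ for all $m$.
\item If $r\geq1$, then $\pi^{K_m,\KUnew}_\eta=0$ for $m\neq c_\eta(\pi)$.
For $m=c_\eta(\pi)$, its dimension is $1$ if $\eta$ occurs in the Jacquet module of $\pi$, and $r$ otherwise.
When the dimension is $2$, it equals $\pi^{K_m}_\eta$ and has a basis $\{v_+,v_-\}$ with
\[
\RR v_\pm=\pm\gamma_F(\varpi,\psi)q^{-\frac12}\vol(\OO)v_\pm .
\]
\end{enumerate}
\end{theorem}

In \cite{ish2} the dimension is given by a list of cases, which we recover, with a small correction, in Corollary \ref{cor:list}.

The original proof treats each family of representations separately.
On principal series it computes matrices of $\RR$ by means of Gauss and Jacobi sums.
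For supercuspidal representations it passes to $\SL_2(F)$ through explicit double cosets, and then to the Kirillov model for $\GL_2(F)$.
It also depends on the counting theorem of \cite{rs} and the dimension formulas of \cite{ish1}.
The subsequent work of Baruch--Karameris--Purkait \cite{bkp}, for $F=\Q_p$ and $\eta^2=1$, relates $\RR$ to a Hecke operator and likewise computes on explicit vectors in each family.

Our proof has two steps.
Let $\Phi\colon\pi\to\C^r$ be the map formed by the Whittaker functionals attached to units.
The first step is to observe that, on $\pi^{K_m}_\eta$, the map $\Phi$ has the same kernel as $\RR$ and turns $\RR$ into a multiple of a diagonal matrix $D$ with distinct entries in $\{\pm1\}$.
Writing $W_m=\Phi(\pi^{K_m}_\eta)$, we get
\[
\pi^{K_m,\KUnew}_\eta\cong W_m/(W_{m-1}+DW_{m-1}).
\]
The second step is to show that no coordinate of $\Phi$ vanishes on a nonzero $\pi^{K_m}_\eta$.
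Then $W_m+DW_m=\C^r$ already at the conductor, and nothing is new above it.
This step rests on the irreducibility of $\pi$ and one commutation relation, and needs no model of $\pi$.

Besides generalities on smooth representations and the covering group, the proof of Theorem \ref{thm:intro} uses only the uniqueness of Whittaker functionals and the Jacquet modules of principal series.
It uses neither the counting theorem of \cite{rs} nor any result proved in \cite{lr,ish1,ish2}.

Several of the ideas have earlier sources.
Roberts--Schmidt \cite{rs} already studied these spaces through Whittaker functionals, and the formula for $\Phi\circ\RR$ is the local form of the effect of twisting on Fourier coefficients, as in \cite{ued}.
The closest result to our second step is \cite[Theorem 1.3]{ish1}, which is proved family by family under restrictions on $\eta$; its analogue for $\SL_2$ is in \cite{lr}.
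Our argument adapts Jacquet's averaging lemma, the comparison of invariant vectors with Jacquet modules \cite{bor,roc}, a Heisenberg commutator argument familiar from the theory of types, Howe vectors (see \cite{bar}), and Shimura's formula for $T(p^2)$ \cite{shi}.
We prove each of these in the form in which it is needed.

\subsection*{Organization}
Definitions, quoted facts and statements are collected in \S\ref{sec:main}.
The non-vanishing of Whittaker functionals is proved in \S\ref{sec:test}, and the main theorem and its corollary in \S\ref{sec:new}.
In \S\ref{sec:cond}, which is not needed for the main theorem, the same lemmas give the value of $c_\eta(\pi)$.

\subsection*{Convention \& Notation}
Throughout, $F$ is a finite extension of $\Q_p$ with $p$ odd, $\OO$ is its ring of integers, $\pp=\varpi\OO$ is the maximal ideal, and $q=\#(\OO/\pp)$.
We fix a nonsquare unit $\xi$ and a Haar measure on $F$.
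Put $U^0=\OO^\times$ and $U^k=1+\pp^k$ for $k\geq1$.
The conductor $c(\eta)$ of a character of $\OO^\times$ is the least $k\geq0$ with $\eta(U^k)=1$.
The conductor $c(\Psi)$ of a nontrivial additive character is the least $h\in\Z$ with $\Psi(\pp^h)=1$.
We fix $\psi$ with $c(\psi)=0$, and put $\psi_b(x)=\psi(bx)$ for $b\in F$.

Let $(\ ,\ )$ be the quadratic Hilbert symbol and $\chi_b=(\ ,b)$.
The normalized Weil index satisfies $\gamma_F(a,\psi)=1$ for $a\in\OO^\times$, and $\gamma_F(\varpi,\psi)^2=\chi_\varpi(-1)$ \cite[Appendix]{rao}.
Since a quadratic Gauss sum over $\OO/\pp$ has square $\chi_\varpi(-1)q$, we have
\begin{equation}\label{eq:gauss}
\mathfrak{g}:=\int_{\OO^\times}\chi_\varpi(u)\psi(\varpi^{-1}u)\,du\ \in\ \left\{\pm\gamma_F(\varpi,\psi)q^{-\frac12}\vol(\OO)\right\}.
\end{equation}

\section{Main theorem}\label{sec:main}
\subsection{The metaplectic group}
Let $G=\SL_2(F)$, and let $B=TN$ be its upper triangular subgroup.
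The double cover $\widetilde G$ is the set $G\times\{\pm1\}$, with multiplication given by the Kubota cocycle
\[
\bm c(g,g')=\left(\frac{\bm x(g)}{\bm x(gg')},\frac{\bm x(g')}{\bm x(gg')}\right),
\]
where $\bm x(g)=g_{21}$ if $g_{21}\neq0$ and $\bm x(g)=g_{22}$ otherwise.
A tilde denotes a preimage in $\widetilde G$.
We use the symbols
\[
t(a)=\begin{pmatrix}a&\\&a^{-1}\end{pmatrix},\qquad
n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix},\qquad
\nop(y)=\begin{pmatrix}1&\\y&1\end{pmatrix},\qquad
w=\begin{pmatrix}&1\\-1&\end{pmatrix}
\]
also for the lifts with second coordinate $1$.
The group $\widetilde T$ is abelian.
The maps $n$ and $\nop$ are homomorphisms into $\widetilde G$, and they are the only homomorphic lifts because $F=2F$.
Hence $\widetilde T$ and $w$ conjugate them by the same formulas as in $G$.
Put $N_i=n(\pp^i)$ and $\Nop_j=\nop(\pp^j)$.

Our basic relation in $\widetilde G$ is
\begin{equation}\label{eq:comm}
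\nop(y)\,n(x)=n(x/u)\,t(1/u)\,\nop(y/u)\qquad\text{if } u=1+xy\in U^1 .
\end{equation}
It holds for matrices, and no sign appears: $\bm c$ is trivial when either argument is in $N$, and $\bm c(t(1/u),\nop(y/u))=1$ since $u$ is a square.
Comparing bottom rows, we also see that
\begin{equation}\label{eq:row}
g\in\widetilde B\,\nop(g_{21}/g_{22})\ \text{ if } g_{22}\neq0,\qquad
g\in\widetilde B\,w\,n(g_{22}/g_{21})\ \text{ if } g_{21}\neq0 .
\end{equation}

Put $K_m=\{g\in\SL_2(\OO)\mid g_{21}\in\pp^m\}$ for $m\geq0$.
For $\delta\in\{0,1\}$, put $J_\delta=\beta^\delta K_0\beta^{-\delta}$, where $\beta=\operatorname{diag}(1,\varpi)$.
Then $G=BJ_\delta$.
The cover splits over $J_\delta$, in such a way that the image contains $N_{-\delta}$, $\Nop_\delta$ and $(t(a),\chi_\varpi(a)^\delta)$ for $a\in\OO^\times$ \cite[Lemma 1.1]{hi}.
We identify $J_\delta$ and $K_m\subset J_0$ with their images.

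\subsection{Representations of the metaplectic group}\label{subsec:rep}
From now on, $(\pi,V)$ is an irreducible admissible genuine representation of $\widetilde G$, and we write $gv$ for $\pi(g)v$.
For a nontrivial additive character $\Psi$, a nonzero element of $\Hom_N(\pi,\Psi)$ is called a $\Psi$-Whittaker functional, and $\pi$ is $\Psi$-generic if one exists.
The Jacquet module is denoted by $V_N$; it is zero exactly when $\pi$ is supercuspidal.
We use the following standard facts.
\begin{enumerate}[(F1)]
\item For $b\in F^\times$, we have $\dim\Hom_N(\pi,\psi_b)\leq1$ \cite{wal1,szp}.
\item A vector killed by $\Hom_N(\pi,\psi_b)$ for every $b\in F$, including $b=0$, is zero.
This is true of any smooth representation of $N$ \cite[\S8.1]{bh}.
\item Let $\pi_\psi(\mu)$ be the normalized induction of the character $(t(a),\epsilon)\mapsto\epsilon\gamma_F(a,\psi)^{-1}\mu(a)$ from $\widetilde B$.
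If $V_N\neq0$, then $\pi$ embeds in some $\pi_\psi(\mu)$.
The Jacquet module of $\pi_\psi(\mu)$ has dimension $2$, and $t(\OO^\times)$ acts on it by $\mu\oplus\mu^{-1}$.
The representation $\pi_\psi(\mu)$ is irreducible unless $\mu=\chi|\cdot|^{\pm1/2}$ with $\chi^2=1$.
In that case its constituents are the even Weil representation $\omega^+_{\psi,\chi}$ and the Steinberg representation $\St_{\psi,\chi}$, each with a one-dimensional Jacquet module \cite{wal1,wal2}.
\end{enumerate}
We say that a character $\eta$ of $\OO^\times$ \emph{occurs in $V_N$} if $t(a)$ acts by $\eta(a)^{-1}$, for all $a\in\OO^\times$, on some nonzero vector of $V_N$.
By (F3), this means that $\pi$ is a constituent of some $\pi_\psi(\mu)$ with $\eta=\mu^{\pm1}|_{\OO^\times}$.

The next two facts serve only to translate our results into the usual parameters of $\pi$.
\begin{enumerate}[(F1)]
\setcounter{enumi}{3}
\item (Waldspurger \cite{wal1,wal2}; see also \cite{rs}.)
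Consider the classes $a\in F^\times/F^{\times2}$ for which $\pi$ is $\psi_a$-generic.
For an irreducible principal series these are all four classes.
For the even and odd Weil representations $\omega^\pm_{\psi,\chi_b}$ there is only the class of $b$, and for $\St_{\psi,\chi_b}$ there are the other three.
For a supercuspidal representation other than an odd Weil representation there are exactly two.
\item (Manderscheid \cite{man}.)
Let $J_{\delta,l}\subset J_\delta$ be the $\beta^\delta$-conjugate of the principal congruence subgroup of level $\pp^l$.
Every supercuspidal $\pi$ is of the form $\pi_\lambda=\cInd_{\widetilde J_\delta}^{\widetilde G}(\widetilde\lambda)$, where $\widetilde\lambda$ is the genuine extension of an irreducible strongly cuspidal representation $\lambda$ of $J_\delta$.
Such a $\lambda$ has a conductor $l=c(\lambda)\geq1$, the least integer with $\lambda(J_{\delta,l})=1$, and a defect $d=d(\lambda)\in\{0,1\}$.
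By the definitions of these terms, $\lambda$ has no nonzero $N_{l-\delta-d-1}$-fixed vector; and if $d=1$, then $\delta=1$, $l\geq2$, and $\lambda$ has a nonzero $N_{l-2}$-fixed vector.
\end{enumerate}

\subsection{Definition of conductors and newforms}
As $c(\psi)=0$, the central sign $z_\psi(\pi)$ is the scalar by which $t(-1)$ acts.
We fix a character $\eta$ of $\OO^\times$ with $\eta(-1)=z_\psi(\pi)$, and put
\[
e=e(\eta)=\max(1,c(\eta)).
\]
For $m\geq e$, let $V_m=\pi^{K_m}_\eta$ consist of the $v\in V$ such that $gv=\eta(g_{22})v$ for all $g\in K_m$.
If $\eta=1$, let $V_0$ be the space of $K_0$-fixed vectors.
In all other cases put $V_m=0$.
The conductor $c_\eta(\pi)$ is the least $m$ with $V_m\neq0$.

Following \cite{ish2}, for $v\in V_m$ we put
\[
\UU v=\int_{\OO}n(x)t(\varpi)v\,dx,\qquad
\RR v=\int_{\OO^\times}\chi_\varpi(u)\,n(\varpi^{-1}u)v\,du,
\]
and we define $\pi^{K_m,\KUnew}_\eta=V_m/\pi^{K_m,\KUold}_\eta$, where
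\[
\pi^{K_m,\KUold}_\eta=\Ker(\RR|_{V_m})+
\begin{cases}
0,& m=0,\\
V_0+\UU V_0,& m=1,\\
V_{m-1}+\RR V_{m-1},& m\geq2.
\end{cases}
\]
That this is a subspace of $V_m$ is checked after Lemma \ref{lem:stable}.

\subsection{Main theorem}
Let $A$ be the set of $a\in\{1,\xi\}$ such that $\pi$ is $\psi_a$-generic, and put $M=c_\eta(\pi)$.

\begin{theorem}\label{thm:main}
If $A=\emptyset$, then $\pi^{K_m,\KUnew}_\eta=0$ for all $m$.
If $A\neq\emptyset$, then $M$ is finite, $\pi^{K_m,\KUnew}_\eta=0$ for $m\neq M$, and the following hold.
\begin{enumerate}[(1)]
\item If $\eta$ does not occur in $V_N$, then $\pi^{K_M,\KUold}_\eta=0$, and $\pi^{K_M,\KUnew}_\eta=V_M$ has a basis $(v_a)_{a\in A}$ with $\RR v_a=\chi_\varpi(a)\mathfrak g\,v_a$.
\item If $\eta$ occurs in $V_N$, then $\pi^{K_M,\KUnew}_\eta$ has dimension $1$.
\end{enumerate}
\end{theorem}

By \eqref{eq:gauss}, this gives Theorem \ref{thm:intro}, with $\{v_+,v_-\}=\{v_1,v_\xi\}$.

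\begin{corollary}\label{cor:list}
Suppose that $A\neq\emptyset$.
Then $\pi^{K_M,\KUnew}_\eta$ has dimension $2$ in the following cases, and dimension $1$ in all others:
\begin{itemize}
\item $\pi=\pi_\psi(\mu)$ and $\eta\neq\mu^{\pm1}|_{\OO^\times}$;
\item $\pi=\St_{\psi,\chi}$ with $\chi$ ramified, and $\eta\neq\chi|_{\OO^\times}$;
\item $\pi=\pi_\lambda$ with $d(\lambda)=0$, and $\pi$ is not an odd Weil representation.
\end{itemize}
\end{corollary}

Both statements are proved in \S\ref{subsec:final}.

\begin{remark}
The list printed in \cite[Theorem 3.11]{ish2} differs from this one in two places.
It omits the condition that $\chi$ be ramified; for unramified $\chi$ the dimension is $1$, as is also found in case (3) of the proof of \cite[Proposition 4.9]{ish2}.
It also has ``even'' in place of ``odd'' in the last item.
\end{remark}

\section{Test vectors}\label{sec:test}
In this section we show that a Whittaker functional for a character of conductor $0$ is nonzero on every nonzero $V_m$.
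To do so, we allow both unipotent subgroups to vary, and we weaken the condition on the torus.

\subsection{Invariant subspaces}
For $i,j\in\Z$ and $k\geq0$, put
\[
X_k(i,j)=\left\{v\in V\ \middle|\ v\text{ is fixed by }N_i\text{ and }\Nop_j,\text{ and } t(a)v=\eta(a)^{-1}v\text{ for }a\in U^k\right\},
\]
and $V_\eta(i,j)=X_0(i,j)$.
These spaces are finite dimensional by admissibility.
We have $V_m=V_\eta(0,m)$ for $m\geq e$, since $K_m=N_0\,t(\OO^\times)\Nop_m$.
The space $X_k(i,j)$ is the direct sum of the $V_{\eta'}(i,j)$ over the characters $\eta'$ that agree with $\eta$ on $U^k$.
Moreover,
\begin{equation}\label{eq:shift}
t(a)X_k(i,j)=X_k(i+2\ord a,\ j-2\ord a),\qquad wV_\eta(i,j)=V_{\eta^{-1}}(j,i).
\end{equation}
If $v\in X_k(i,j)$, $y\in\pp^j$ and $u=1+xy\in U^1\cap U^k$, then \eqref{eq:comm} gives
\begin{equation}\label{eq:act}
\nop(y)n(x)v=\eta(u)\,n(x/u)v .
\end{equation}
Let $P_i$ and $\Pop_j$ be the projections of $V$ given by averaging over $N_i$ and $\Nop_j$.
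For $m\geq e$, put
\[
\kappa(m)=\min(\lfloor m/2\rfloor,\ m-e).
\]

\begin{lemma}\label{lem:stable}
Let $m=i+j\geq e$ and $0\leq k\leq\kappa(m)$.
\begin{enumerate}[(1)]
\item We have $P_iX_k(i',j')\subset X_k(i,j)$ for every $i'$ and every $j'\leq j$.
\item The groups $N_{i-k}$ and $\Nop_{j-k}$ preserve $X_k(i,j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The operator $P_i$ commutes with $t(\OO^\times)$.
For $y\in\pp^j$, average \eqref{eq:act} over $x\in\pp^i$.
Since $\eta(u)=1$ and $x\mapsto x/(1+xy)$ is a measure preserving bijection of $\pp^i$, we get $\nop(y)P_iv=P_iv$.

(2) We may assume $k\geq1$.
Let $v\in X_k(i,j)$ and $x\in\pp^{i-k}$, so that $n(ux)v=n(x)v$ for all $u\in U^k$.
The vector $n(x)v$ is fixed by $N_i$, and $t(a)n(x)v=n(a^2x)t(a)v=\eta(a)^{-1}n(x)v$ for $a\in U^k$.
For $y\in\pp^j$ we have $1+xy\in U^{m-k}\subset U^k\cap U^e$, so $\nop(y)$ fixes $n(x)v$ by \eqref{eq:act}.
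The assertion for $\Nop_{j-k}$ follows on conjugating by $w$ and replacing $\eta$ by $\eta^{-1}$.
\end{proof}

Part (1) shows that $\UU V_0\subset V_1$.
Since $\RR$ commutes with $t(\OO^\times)$, part (2) with $k=1$ shows that
\begin{equation}\label{eq:Rstable}
\RR V_m\subset V_m\qquad\text{for } m>e .
\end{equation}
If $m\geq2$ and $V_{m-1}\neq0$, then $m>e$.
Thus $\pi^{K_m,\KUold}_\eta\subset V_m$ for all $m$.

\begin{lemma}\label{lem:bottom}
Let $i+j=e$.
Then $P_{i-1}\colon V_\eta(i,j)\to V_\eta(i-1,j+1)$ is bijective.
The space $V_\eta(i,j)$ injects into $V_N$, and it is nonzero if and only if $\eta$ occurs in $V_N$.
\end{lemma}
\begin{proof}
Let $v\in V_\eta(i,j)$ satisfy $P_{i-1}v=0$.
We claim that $\Pop_jn(x)v=0$ whenever $\ord x=i-1$.
If $e\geq2$, then by \eqref{eq:act} the group $\Nop_j$ acts on $n(x)v$ by the nontrivial character $y\mapsto\eta(1+xy)$, which proves the claim.
If $e=1$, then $1/x\in\pp^j$ and $n(x)=\nop(1/x)\,\sigma\,\nop(1/x)$, where $\sigma$ is a lift of $t(x)w$.
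As $\sigma^{-1}\Nop_j\sigma=N_{i-1}$, we get $\Pop_jn(x)v=\Pop_j\sigma v=\sigma P_{i-1}v=0$.

The claim gives $0=\Pop_jP_{i-1}v=q^{-1}v$.
So the map is injective for every $i$.
It is then bijective, because $\dim V_\eta(i,e-i)$ is periodic in $i$ by \eqref{eq:shift}.
By iteration, every $P_s$ is injective on $V_\eta(i,j)$.
The kernel of $V\to V_N$ is $\bigcup_s\Ker P_s$, so $V_\eta(i,j)$ injects into $V_N$.

Finally, suppose that $\eta$ occurs in $V_N$.
Lift an eigenvector to an eigenvector $v\in V$ of the compact group $t(\OO^\times)$.
Then $v\in V_\eta(i',j')$ for some $i',j'$, and $P_{e-j'}v\in V_\eta(e-j',j')$ has the same nonzero image in $V_N$.
Hence all the spaces $V_\eta(i,e-i)$ are nonzero.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $e<i+j<2e$ and $k=\kappa(i+j)=i+j-e$.
If $X_k(i,j)\neq0$, then $X_k(i-1,j)\neq0$.
\end{lemma}
\begin{proof}
Here $1\leq k\leq e-1$ and $e=c(\eta)$.
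Let $x\in\pp^{i-1}$ and $y\in\pp^{j-k}$.
Then $u=1+xy\in U^{e-1}\subset U^k$, so $x/u\equiv x\bmod\pp^i$ and $y/u\equiv y\bmod\pp^j$.
By Lemma \ref{lem:stable} (2), every factor in \eqref{eq:comm} preserves $X_k(i,j)$, and on this space
\[
\nop(y)n(x)=\eta(1+xy)\,n(x)\nop(y).
\]
Take an eigenvector $v\in X_k(i,j)$ of $N_{i-1}$.
Since $\eta$ is nontrivial on $U^{e-1}/U^e$, every character of $\pp^{i-1}/\pp^i$ has the form $x\mapsto\eta(1+xy)$ with $y\in\pp^{j-k}$.
Choose $y$ giving the eigencharacter of $v$.
Then $\nop(y)v$ is fixed by $N_{i-1}$.
\end{proof}

\subsection{Non-vanishing of Whittaker functionals}
\begin{proposition}\label{prop:test}
Let $\ell$ be a $\Psi$-Whittaker functional on $V$, and put $h=c(\Psi)$.
Let $m\geq e$ and $k=\kappa(m)$.
If $X_k(i,j)\neq0$ for some $i,j$ with $i+j=m$, then $\ell$ is nonzero on $V_\eta(h,m-h)$.
\end{proposition}
\begin{proof}
We use induction on $m$, for all $\eta$ simultaneously.
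Write $Y_s=X_k(s,m-s)$.
Note that $\ell\circ P_h=\ell$, and that $\ell$ kills every vector fixed by $N_{h-1}$.

\medskip\noindent
\emph{Step 1: $\ell$ is nonzero on some $Y_s$.}
Suppose not.
By \eqref{eq:shift}, $\ell$ then kills $bY_s$ for all $b\in\widetilde B$ and $s\in\Z$.

Suppose first that $m\geq2e$.
Then $k=\lfloor m/2\rfloor\geq e$, so $\eta$ is trivial on $U^k$ and $wY_i=Y_j$.
Since $(i-k)+(j-k)\leq1$, \eqref{eq:row} gives $\widetilde G=\widetilde B\Nop_{j-k}\cup\widetilde BwN_{i-k}$.
By Lemma \ref{lem:stable} (2) and irreducibility,
\begin{equation}\label{eq:span}
V=\operatorname{span}\bigl(\widetilde GY_i\bigr)=\operatorname{span}\bigl(\widetilde BY_i\cup\widetilde BY_j\bigr).
\end{equation}
Hence $\ell=0$, a contradiction.

Suppose next that $e<m<2e$.
By Lemma \ref{lem:descent}, $V_{\eta'}(i-1,j)\neq0$ for some $\eta'$ that agrees with $\eta$ on $U^k$.
Then $\eta'(-1)=z_\psi(\pi)$, and $e(\eta')=e$ because $k<e$.
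By induction $\ell$ is nonzero on $V_{\eta'}(h,m-1-h)\subset Y_h$, a contradiction.

Suppose finally that $m=e$, so that $k=0$.
Take $0\neq v\in Y_i$.
By irreducibility and the Bruhat decomposition, we reach a contradiction once we show that $\ell(bwn(z)v)=0$ for all $b\in\widetilde B$ and $z\in F$.
Choose $s\geq i$ so large that $bN_{e-s}b^{-1}\supset N_{h-1}$.
By Lemma \ref{lem:bottom}, $v=P_iv'$ for some $v'\in Y_{s+e-1}$.
Thus $v'$ is fixed by $\Nop_{1-s}$, and
\[
\vol(\pp^i)\,\ell(bwn(z)v)=\int_{z+\pp^i}\ell(bwn(x)v')\,dx .
\]
If $x\notin\pp^s$, then $wn(x)\in\widetilde B\nop(1/x)\subset\widetilde B\Nop_{1-s}$, and the integrand vanishes.
The remaining domain is either empty or $\pp^s$, so the integral is a multiple of $\ell(bwP_sv')$.
Now $P_sv'\in Y_s$ is fixed by $\Nop_{e-s}$.
Hence $bwP_sv'$ is fixed by $N_{h-1}$, and $\ell$ kills it.

\medskip\noindent
\emph{Step 2: averaging.}
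If $\ell$ is nonzero on $Y_s$, then $s\geq h$, and $P_hY_s\subset Y_h$ by Lemma \ref{lem:stable} (1).
So $\ell$ is nonzero on $Y_h$, which finishes the proof if $k=0$.

Let $k\geq1$.
By Lemma \ref{lem:stable} (2), there is an eigenvector $v\in Y_h$ of $N_{h-k}$ with $\ell(v)\neq0$.
Its eigencharacter must be $\Psi$.
For $a\in\OO^\times$, the vector $t(a)v$ has eigencharacter $x\mapsto\Psi(a^{-2}x)$.
Hence $\ell(t(a)v)=0$ unless $a^2\in U^k$, that is, unless $a\in\pm U^k$.
For such $a$ we have $t(a)v=\eta(a)^{-1}v$, since $\eta(-1)=z_\psi(\pi)$.
Therefore $\ell$ takes the nonzero value $\vol(\pm U^k)\ell(v)$ on
\[
\int_{\OO^\times}\eta(a)\,t(a)v\,da\ \in\ V_\eta(h,m-h).\qedhere
\]
\end{proof}

It remains to treat level $0$, where we use the local form of Shimura's formula for $T(p^2)$.

\begin{lemma}\label{lem:hecke}
Suppose that $V_0\neq0$, and put $\tau=t(\varpi)$.
For $v\in V_0$ we have
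\begin{equation}\label{eq:hecke}
\vol(\pp^2)^{-1}\,\UU v+\chi_\varpi(-1)\vol(\pp)^{-1}\,\RR v\pm\tau^{-1}v\ \in\ V_0,
\end{equation}
for a suitable sign.
Moreover, if $c(\Psi)=0$, then every $\Psi$-Whittaker functional $\ell$ is nonzero on $V_0$.
\end{lemma}
\begin{proof}
The vector $\tau v$ is fixed by $K'=\Nop_0\,t(\OO^\times)N_2=\{g\in K_0\mid g_{12}\in\pp^2\}$.
Summing its translates over $K_0/K'$, we get
\[
\sum_{x\in\OO/\pp^2}n(x)\tau v+\sum_{u\in(\OO/\pp)^\times}wn(u\varpi)\tau v+w\tau v\ \in\ V_0 .
\]
The first sum is $\vol(\pp^2)^{-1}\UU v$, and $w\tau v=\pm\tau^{-1}wv=\pm\tau^{-1}v$.
The two products
\[
w\,n(u\varpi)\,\tau\qquad\text{and}\qquad n(-u^{-1}\varpi^{-1})\,t(-u^{-1})\,\nop(u^{-1}\varpi)
\]
lie over the same matrix, with second coordinates $\chi_\varpi(-1)$ and $\chi_\varpi(-u)$ respectively.
So $wn(u\varpi)\tau v=\chi_\varpi(u)n(-u^{-1}\varpi^{-1})v$, and \eqref{eq:hecke} follows.

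Suppose that $\ell$ kills $V_0$.
For $s<0$ the functional $\ell\circ\tau^s$ also kills $V_0$, since $\tau^sV_0$ is fixed by $N_{-1}$.
Let $s\geq0$, and assume that $\ell\circ\tau^s$ and $\ell\circ\tau^{s-1}$ kill $V_0$.
The former is a Whittaker functional for a character trivial on $\OO$, and applying it to \eqref{eq:hecke} gives $q^2\ell(\tau^{s+1}v)=0$.
By induction $\ell$ kills $\tau^sV_0$ for all $s\in\Z$.
Since $\widetilde G=\widetilde BK_0$, we get $\ell=0$, a contradiction.
\end{proof}

\section{Oldforms and newforms}\label{sec:new}
\subsection{The twisting operator}
For each $a\in A$, choose a $\psi_a$-Whittaker functional $\ell_a$.
Put
\[
\Phi=(\ell_a)_{a\in A}\colon V\to\C^A,\qquad D=\operatorname{diag}(\chi_\varpi(a))_{a\in A},\qquad W_m=\Phi(V_m).
\]
The definition of $\RR$ gives at once
\begin{equation}\label{eq:diag}
\Phi(\RR v)=\mathfrak g\,D\,\Phi(v).
\end{equation}

\begin{lemma}\label{lem:kernel}
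For $v\in V_m$, the following are equivalent:
\emph{(i)} $\RR v=0$;
\emph{(ii)} $\Phi(v)=0$;
\emph{(iii)} $v$ is fixed by $N_{-1}$.
Moreover, for every $m\geq0$ the map $\Phi$ induces an isomorphism
\begin{equation}\label{eq:new}
\pi^{K_m,\KUnew}_\eta\cong W_m/(W_{m-1}+DW_{m-1}).
\end{equation}
\end{lemma}
\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by \eqref{eq:diag}.
Assume (ii), and let $\ell\in\Hom_N(\pi,\psi_b)$ with $b\in F$.
If $b\notin\OO$, then $\ell(v)=0$ because $N_0$ fixes $v$.
If $b\in\OO^\times$ and $\ell\neq0$, then by (F1) $\ell$ is a multiple of $\ell_a\circ t(u)$, where $b=au^2$ with $a\in A$; so again $\ell(v)=0$.
If $b\in\pp$, then $\psi_b$ is trivial on $\pp^{-1}$.
In every case $\ell(n(x)v-v)=0$ for $x\in\pp^{-1}$, and (F2) gives (iii).

Thus $\pi^{K_m,\KUold}_\eta$ contains the kernel of $\Phi|_{V_m}$.
Its image under $\Phi$ is $W_{m-1}+DW_{m-1}$.
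This is trivial for $m=0$ and follows from \eqref{eq:diag} for $m\geq2$.
For $m=1$ it follows from \eqref{eq:diag} and \eqref{eq:hecke}, since $\Phi(\tau^{-1}V_0)=0$.
\end{proof}

\begin{remark}
The oldforms of Roberts--Schmidt are spanned by $V_{m-1}$ and $t(\varpi^{-1})V_{m-2}$.
The latter space is fixed by $N_{-2}$.
So they lie in $\pi^{K_m,\KUold}_\eta$, which is \cite[Proposition 1.1]{ish2}.
\end{remark}

\subsection{The final step}\label{subsec:final}
\begin{proof}[Proof of Theorem \ref{thm:main}]
If $A=\emptyset$, then every $W_m$ is zero, and \eqref{eq:new} gives the assertion.

Let $A\neq\emptyset$.
By smoothness, the hypothesis of Proposition \ref{prop:test} holds for large $m$, so $M$ is finite.
Either $M\geq e$ or $M=0$.
By Proposition \ref{prop:test} with $h=0$ in the first case, and by Lemma \ref{lem:hecke} in the second, no coordinate vanishes identically on $W_M$.
The coordinate projections of $\C^A$ are among $(1\pm D)/2$.
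Therefore
\[
W_M+DW_M=\C^A .
\]
As the $W_m$ increase with $m$, \eqref{eq:new} shows that $\pi^{K_m,\KUnew}_\eta=0$ for $m\neq M$, and that $\pi^{K_M,\KUnew}_\eta\cong W_M\neq0$.

(1) Suppose that $\eta$ does not occur in $V_N$.
Then $M>e$ by Lemma \ref{lem:bottom}.
By \eqref{eq:Rstable} and \eqref{eq:diag}, $W_M$ is stable under $D$, so $W_M=\C^A$.
The kernel of $\Phi|_{V_M}$ is $V_\eta(-1,M)$ by Lemma \ref{lem:kernel}.
If it were nonzero, Proposition \ref{prop:test} with $m=M-1$ and $h=0$ would give $V_{M-1}\neq0$.
Hence $\Phi\colon V_M\to\C^A$ is an isomorphism and $\pi^{K_M,\KUold}_\eta=0$.
By \eqref{eq:diag}, the preimage $(v_a)$ of the standard basis has the required property.

(2) Suppose that $\eta$ occurs in $V_N$.
By Lemma \ref{lem:bottom}, $M\leq e$ and $V_M$ injects into $V_N$.
There is nothing to prove if $\dim V_M=1$.
Otherwise (F3) shows that $\dim V_M=2$ and $\pi=\pi_\psi(\mu)$ with $\mu|_{\OO^\times}=\eta=\eta^{-1}$.
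Thus $e=1$, and $\eta=\chi_\varpi^\delta|_{\OO^\times}$ for some $\delta\in\{0,1\}$.
The inducing character is trivial on $\widetilde B\cap J_\delta$, and $\widetilde G=\widetilde BJ_\delta$, so the $J_\delta$-fixed vectors form a line.
If $\delta=0$, this line is $V_0=V_M$, contrary to $\dim V_M=2$.
Hence $\delta=1$ and $M=1$, and the line lies in $V_\eta(-1,1)=\Ker(\Phi|_{V_1})$.
Therefore $\dim W_M=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
By Theorem \ref{thm:main}, the dimension is $2$ exactly when $\#A=2$ and $\eta$ does not occur in $V_N$.
The character $\chi_b$ is ramified exactly when $\ord b$ is odd.
So (F3) and (F4) settle the principal series, Steinberg and Weil representations.

Let $\pi=\pi_\lambda$ be any other representation, with notation as in (F5).
By (F4) it is generic for exactly two square classes.
Since $G=\bigsqcup_sNt(\varpi^s)J_\delta$, Mackey's formula shows that $\pi$ is $\Psi$-generic if and only if, for some $s$, the character $x\mapsto\Psi(\varpi^{2s}x)$ of $N\cap J_\delta=N_{-\delta}$ appears in $\lambda$.

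If $d=0$, every character of $N_{-\delta}$ in $\lambda$ has conductor $l-\delta$.
The two square classes then have valuations of the same parity, so $\#A=2$.

If $d=1$, a character of conductor $l-2$ appears, by (F5).
The $J_1$-conjugates of $N_{l-2}$ generate $J_{1,l-1}/J_{1,l}\cong\mathfrak{sl}_2(\OO/\pp)$, on which $\lambda$ is nontrivial.
So a character of conductor $l-1$ appears as well.
The two square classes then have valuations of opposite parity, and $\#A=1$.
\end{proof}

\section{The value of the conductor}\label{sec:cond}
The proof above did not require the value of $c_\eta(\pi)$.
We close by deducing it from \S\ref{sec:test}; the result is a rewriting of \cite[Theorem 3.9]{ish2}.

If $\eta$ occurs in $V_N$, then Lemma \ref{lem:bottom} gives $c_\eta(\pi)=e$, unless $\eta=1$ and $\pi$ has a nonzero $K_0$-fixed vector, in which case $c_\eta(\pi)=0$.
The remaining cases are as follows.

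\begin{corollary}
Suppose that $\eta$ does not occur in $V_N$.
Put $\varepsilon=0$ if $A\neq\emptyset$, and $\varepsilon=1$ otherwise.
\begin{enumerate}[(1)]
\item If $\pi$ is a constituent of $\pi_\psi(\mu)$, then $c_\eta(\pi)=\varepsilon+f+\max(e,f)$, where $f=\min(c(\eta\mu),c(\eta\mu^{-1}))$.
\item If $\pi=\pi_\lambda$, then $c_\eta(\pi)=\varepsilon+\max(2e,\ 2c(\lambda)-d(\lambda))$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $m\geq e$, write $k=\kappa(m)$ and $Y_s=X_k(s,m-s)$, and call $m$ \emph{good} if some $Y_s$ is nonzero.
We have $c_\eta(\pi)>e$ by Lemma \ref{lem:bottom}.
Since $N$ acts nontrivially on $V$, (F2) shows that $\pi$ is generic for some character, which we may take to have conductor $-\varepsilon$.
Also $V_m=V_\eta(-\varepsilon,m)$ for $m\geq e$, by Lemma \ref{lem:kernel}.
Hence, by Proposition \ref{prop:test}, $c_\eta(\pi)-\varepsilon$ is the least good integer.
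Repeated use of Lemma \ref{lem:descent}, followed by Lemma \ref{lem:bottom}, shows:
\begin{equation}\label{eq:small}
\text{if $m<2e$ is good, then some $\eta'$ that agrees with $\eta$ on $U^k$ occurs in $V_N$.}
\end{equation}

(1) It suffices to show that $m$ is good if and only if $k\geq f$.
If $k\geq f$, then one of the characters $\eta'=\mu^{\pm1}|_{\OO^\times}$ agrees with $\eta$ on $U^k$.
It satisfies $e(\eta')\leq m$, so $0\neq V_{\eta'}(0,e(\eta'))\subset Y_0$.
Conversely, let $m$ be good.
If $m<2e$, then $k\geq f$ by \eqref{eq:small}.
If $m\geq2e$, then $t(U^k)$ acts trivially on $V_N$ by \eqref{eq:span}.
So both $\mu$ and $\eta$ are trivial on $U^k$, and again $k\geq f$.

(2) By \eqref{eq:small}, no $m<2e$ is good.
We show that $m\geq2e$ is good if and only if $m\geq2l-d$, with notation as in (F5).

Let $m\geq2l-d$, and put $i=l-\delta-d$.
The subspace $\lambda\subset V$ contains a nonzero vector fixed by $N_i$ and $\Nop_{l+\delta}$.
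So $V_{\eta'}(i,m-i)\neq0$ for some $\eta'$ with $e(\eta')\leq l\leq m$.
Applying \eqref{eq:small} to $\eta'$ gives $m\geq2e(\eta')$.
Thus $\eta'$ and $\eta$ are both trivial on $U^k$, and $Y_i\neq0$.

Conversely, let $Y_i\neq0$.
By Lemma \ref{lem:stable} (2), $Y_i$ is stable under the Iwahori subgroup $I=N_{i-k}\,t(\OO^\times)\Nop_{1-i+k}$.
Since $\widetilde G=J_\delta\widetilde TI$ and $\pi$ is irreducible, the $J_\delta$-equivariant projection $V\to\lambda$ is nonzero on some $Y_s$.
So $\lambda$ has a nonzero vector fixed by $N_s\cap J_\delta$, $\Nop_{m-s}\cap J_\delta$ and $t(U^k)$.
Now (F5) gives $s\geq l-\delta-d$, and, after conjugation by the Weyl element of $J_\delta$, also $m-s\geq l+\delta-d$.
Hence $m\geq2l-2d$.
If $d=1$ and $m=2l-2$, the vector is fixed by the normal subgroup $J_{1,l-1}$.
Then $\lambda$ is trivial on that subgroup, contrary to the minimality of $l$.
Therefore $m\geq2l-d$.
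\end{proof}

\end{document}
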